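\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title[A short proof of the improved discrete Rellich inequality]
{A short proof of the improved discrete Rellich inequality on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With a single application of the Cauchy--Schwarz inequality, we prove the
improved discrete Rellich inequality of Gerhat, Krej\v ci\v r\'ik, and
\v Stampach together with its non-attainability, and we check its optimality
near infinity by a direct test. The argument also gives the higher order
inequalities which these authors conjectured.
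\end{abstract}

\maketitle

\section{Introduction}

The discrete Hardy inequality, which originates in~\cite{Hardy}, states that
\begin{equation}\label{eq:hardy}
 \sum_{n=1}^{\infty}|u_{n}-u_{n-1}|^{2}
 \geq\frac14\sum_{n=1}^{\infty}\frac{|u_{n}|^{2}}{n^{2}}
\end{equation}
on $H_0^1(\N_0)$, where
\[
 H_0^M(\N_0):=\{u\in\ell^2(\N_0)\mid u_n=0 \mbox{ for all } n<M\},
 \quad M\in\N.
\]
Although its constant is sharp, M.~Keller, Y.~Pinchover, and
F.~Pogorzelski~\cite{KPP1,KPP2} discovered that~\eqref{eq:hardy} remains true
when $1/(4n^2)$ is enlarged to
\[
 \rho^{(1)}_n:=\frac{(-\Delta g^{(1)})_n}{g^{(1)}_n},
 \quad\mbox{ where }\; g^{(1)}_n:=\sqrt n .
\]
Here $(\Delta u)_n:=u_{n-1}-2u_n+u_{n+1}$ for $n\in\N$; the value of
$\Delta u$ at $n=0$ will play no role.

The second order counterpart of Hardy's inequality is due to
F.~Rellich~\cite{Rellich}. On the continuous half-line, it is the bound
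\[
 \int_0^\infty|u''(x)|^2\dd x\geq\frac9{16}\int_0^\infty\frac{|u(x)|^2}{x^4}\dd x
\]
for $u\in H^2(0,\infty)$ with $u(0)=u'(0)=0$. Accordingly, a positive sequence
$\{\rho_n\}_{n\geq2}$ is called a \emph{Rellich weight} if
\begin{equation}\label{eq:rellich}
 \sum_{n=1}^{\infty}|(\Delta u)_n|^2\geq\sum_{n=2}^{\infty}\rho_n|u_n|^2
\end{equation}
for all $u\in H_0^2(\N_0)$. As in~\cite{GKS}, we measure the quality of such a
weight by three properties.
\begin{enumerate}
\item[1.] (\emph{Criticality}) No other Rellich weight dominates $\rho$
point-wise.
\item[2.] (\emph{Non-attainability}) Among all complex sequences with
$u_0=u_1=0$, square summable or not, only $u=0$ makes the two sides
of~\eqref{eq:rellich} finite and equal.
\item[3.] (\emph{Optimality near infinity}) Given $M\geq2$ and $\eps>0$, some
finitely supported $u\in H_0^M(\N_0)$ satisfies
\[
 \sum_{n=1}^{\infty}|(\Delta u)_n|^2<(1+\eps)\sum_{n=2}^{\infty}\rho_n|u_n|^2 .
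\]
\end{enumerate}

The purpose of this note is to give a short proof of the following theorem of
B.~Gerhat, D.~Krej\v ci\v r\'ik, and F.~\v Stampach~\cite[Thm.~1.1]{GKS}.

\begin{theorem}\label{thm:main}
Inequality~\eqref{eq:rellich} holds for all $u\in H_0^2(\N_0)$ with the weight
\[
 \rho^{(2)}_n:=\frac{((-\Delta)^2g^{(2)})_n}{g^{(2)}_n},
 \quad\mbox{ where }\; g^{(2)}_n:=n^{3/2}.
\]
This weight is positive, non-attainable, and optimal near infinity.
\end{theorem}

Our argument in fact produces the stronger inequality
\begin{equation}\label{eq:stronger}
 \sum_{n=1}^{\infty}|(\Delta u)_n|^2
 \geq\sum_{n=2}^{\infty}\frac{\rho^{(2)}_n}{1-n^{-1/2}}\,|u_n|^2
\end{equation}
for \emph{every} complex sequence with $u_0=u_1=0$, both sides taking values in
$[0,\infty]$. The non-attainability of $\rho^{(2)}$ is then immediate.

The original proof in~\cite{GKS} factorizes $(-\Delta)^2-\rho^{(2)}$ as $R^*R$
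with a second order difference operator~$R$. The coefficients of $R$ solve a
non-linear recurrence, and all three claims rest on bounds for its solution.
X.~Huang and D.~Ye~\cite{HY} replaced the factorization by iterating a weighted
first order ground state identity. F.~\v Stampach and J.~Waclawek~\cite{SW1}
developed this iteration into a theory of optimal weights of any order, later
extended to $\ell^p$ and to fractional powers~\cite{SW2,SW3}. Their Rellich
weights are of the form $(-\Delta)^2\mathfrak g/\mathfrak g$ with
$\mathfrak g_0=\mathfrak g_1=0$, and they reach $\rho^{(2)}$ by a separate
comparison with the weight of $\mathfrak g_n=(n-1)\sqrt n$,
see~\cite[Thm.~5]{SW1}. Both routes start from an identity with remainder terms
for finitely supported sequences, so that the non-attainability calls for a
further limiting argument. For finitely supported $u$,
inequality~\eqref{eq:stronger} could also be deduced from~\cite[Thm.~2]{SW1} by
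choosing $\mathfrak g_n=n^{3/2}-n$; our contribution is the proof.

We use no remainder term, no auxiliary Hardy inequality, and no approximation.
Instead, we recover $u$ from $\Delta u$ by a summation with a positive kernel
and apply the Cauchy--Schwarz inequality with the weight $\Delta g^{(2)}$. The
two sums which arise telescope, so nothing is left to estimate. This use of the
Cauchy--Schwarz inequality is the classical test of I.~Schur~\cite{Schur}, a
well-known way to prove~\eqref{eq:hardy}; see~\cite{Gadjev} for a recent proof
of Hardy's inequality with telescoping weights. Up to normalization, the kernel
is that of K.~Knopp's inequality for Ces\`aro means~\cite{Knopp}. Its link to the
Rellich inequality was used by B.~Das and A.~Manna~\cite{DM} in the opposite
direction, to improve Knopp's inequality. We know of no earlier proof of
Theorem~\ref{thm:main} by the Schur test.

Section~\ref{sec:hardy} illustrates the method on the weight $\rho^{(1)}$.
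Section~\ref{sec:rellich}, which can be read on its own, contains the whole
proof of Theorem~\ref{thm:main}. In Section~\ref{sec:higher}, we note that the
method applies to higher powers of the Laplacian as well.

\section{The Hardy inequality}\label{sec:hardy}

Let $g:=g^{(1)}$. The differences $h_j:=g_j-g_{j-1}$ decrease to zero and
$h_1+\dots+h_n=g_n$. If $u_0=0$, the Cauchy--Schwarz inequality therefore gives
\[
 |u_n|^2=\bigg|\sum_{j=1}^n(u_j-u_{j-1})\bigg|^2
 \leq g_n\sum_{j=1}^n\frac{|u_j-u_{j-1}|^2}{h_j}.
\]
Multiplying by $\rho_n^{(1)}=(h_n-h_{n+1})/g_n$ and summing, we obtain the
improved Hardy inequality
\[
 \sum_{n=1}^\infty\rho_n^{(1)}|u_n|^2
 \leq\sum_{j=1}^\infty\frac{|u_j-u_{j-1}|^2}{h_j}\sum_{n=j}^\infty(h_n-h_{n+1})
 =\sum_{j=1}^\infty|u_j-u_{j-1}|^2 .
\]
We have telescoped once from the origin and once from infinity. For the Rellich
inequality, we do each twice.

\section{The Rellich inequality}\label{sec:rellich}

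In this section, $g:=g^{(2)}$ and $h:=\Delta g$, so that
$\rho^{(2)}_n=(\Delta h)_n/g_n$ for $n\geq2$. All we need to know about $h$
comes from the mean value theorem. Let $Df(x):=f(x+1)-f(x)$. If a real function
$f$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, then, for $x\geq0$
and $m\in\N$,
\begin{equation}\label{eq:mvt}
 D^mf(x)=f^{(m)}(\xi)\quad\mbox{ for some }\;\xi\in(x,x+m).
\end{equation}
Indeed, $D^mf(x)=D^{m-1}f'(y)$ for some $y\in(x,x+1)$, and one repeats this step.
Taking $f(x)=x^{3/2}$ and $m=2,4$, we get
\begin{equation}\label{eq:h}
\begin{aligned}
 h_n&=\tfrac34\,\xi_n^{-1/2} &&\mbox{ with }\;|\xi_n-n|<1, && n\geq1,\\
 (\Delta h)_n&=\tfrac9{16}\,\eta_n^{-5/2} &&\mbox{ with }\;|\eta_n-n|<2, && n\geq2.
\end{aligned}
\end{equation}
In particular, $h$, $\Delta h$, and $\rho^{(2)}$ are positive, and $h_n\to0$ as
$n\to\infty$.

\subsection{Proof of the Rellich inequality}\label{subsec:proof}

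Any sequence $v$ with $v_0=0$ satisfies
$v_{m+1}-v_m-v_1=\sum_{j=1}^m(\Delta v)_j$. Summation over $0\leq m<n$ yields
\begin{equation}\label{eq:origin}
 v_n-nv_1=\sum_{j=1}^{n-1}(n-j)(\Delta v)_j,\quad n\geq2.
\end{equation}
Similarly, since $h_n\to0$, we have $h_m-h_{m+1}=\sum_{n>m}(\Delta h)_n$.
Summation of these positive series over $m\geq j$ yields
\begin{equation}\label{eq:infinity}
 h_j=\sum_{n=j+1}^{\infty}(n-j)(\Delta h)_n,\quad j\geq1.
\end{equation}

Now let $u$ be any complex sequence with $u_0=u_1=0$. We use~\eqref{eq:origin}
for $v=u$, the Cauchy--Schwarz inequality, and~\eqref{eq:origin} for $v=g$ to
find that, for $n\geq2$,
\[
 |u_n|^2
 \leq\bigg(\sum_{j=1}^{n-1}(n-j)h_j\bigg)
     \bigg(\sum_{j=1}^{n-1}(n-j)\frac{|(\Delta u)_j|^2}{h_j}\bigg)
 =(g_n-n)\sum_{j=1}^{n-1}(n-j)\frac{|(\Delta u)_j|^2}{h_j}.
\]
Multiply by $(\Delta h)_n/(g_n-n)>0$ and sum over $n\geq2$. All terms being
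non-negative, the sums may be interchanged, and~\eqref{eq:infinity} gives
\[
 \sum_{n=2}^{\infty}\frac{(\Delta h)_n}{g_n-n}\,|u_n|^2
 \leq\sum_{j=1}^{\infty}\frac{|(\Delta u)_j|^2}{h_j}
      \sum_{n=j+1}^{\infty}(n-j)(\Delta h)_n
 =\sum_{j=1}^{\infty}|(\Delta u)_j|^2 .
\]
As $g_n-n=(1-n^{-1/2})g_n$, this is~\eqref{eq:stronger}, and the inequality of
Theorem~\ref{thm:main} follows.

\subsection{On the optimality of $\rho^{(2)}$}

\subsubsection{Non-attainability}

Suppose that $u_0=u_1=0$ and that the two sides of~\eqref{eq:rellich}, with
$\rho=\rho^{(2)}$, are finite and equal. Subtracting this equality
from~\eqref{eq:stronger} leaves
\[
 0\geq\sum_{n=2}^\infty\frac{\rho_n^{(2)}}{\sqrt n-1}\,|u_n|^2 ,
\]
which forces $u=0$.

\subsubsection{Optimality near infinity}

By~\eqref{eq:h}, the terms on the two sides of the Rellich inequality have the
same non-summable behaviour for $u=g$, namely
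\begin{equation}\label{eq:asymp}
 h_n^2\sim\frac9{16n}
 \quad\mbox{ and }\quad
 \rho_n^{(2)}g_n^2=g_n(\Delta h)_n\sim\frac9{16n},\quad n\to\infty.
\end{equation}
It is therefore enough to truncate $g$ at a bounded cost, which a standard
rescaled cut-off does. Fix $M\geq2$ and a real function $\varphi$, smooth on
$(0,\infty)$, with $\varphi(x)=x^{3/2}$ on $[0,1]$ and $\varphi(x)=0$ on
$[2,\infty)$. For integers $N>M$, define the finitely supported sequence
$u^N\in H_0^M(\N_0)$ by
\[
 u^N_n:=N^{3/2}\varphi(n/N),\quad n\geq M.
\]
Then $u^N_n=g_n$ for $M\leq n\leq N$. Hence $(\Delta u^N)_n$ is independent of
$N$ for $n\leq M$ and equals $h_n$ for $M<n<N$. It vanishes for $n>2N$. For the
remaining $N+1$ indices $N\leq n\leq 2N$, formula~\eqref{eq:mvt} shows that
$|(\Delta u^N)_n|^2\leq N^{-1}\max_{x\geq1/2}|\varphi''(x)|^2$. Consequently,
\[
 \frac{\sum_{n\geq1}|(\Delta u^N)_n|^2}{\sum_{n\geq2}\rho_n^{(2)}|u^N_n|^2}
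 \leq\frac{\sum_{M<n<N}h_n^2+\Oo(1)}{\sum_{M<n<N}\rho_n^{(2)}g_n^2}
 \longrightarrow1,\quad N\to\infty,
\]
because both sums in the second quotient are asymptotic to $\frac9{16}\log N$
by~\eqref{eq:asymp}. The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{remark}
Inequality~\eqref{eq:stronger} also shows that $\rho^{(2)}$ is not critical. This
question was raised in~\cite{GKS}, and the answer is already known,
see~\cite[Thm.~5]{SW1}. In our proof, the room for improvement comes from the
term $ng_1$ in~\eqref{eq:origin}, that is, from the fact that $g$ violates the
boundary condition $u_1=0$.
\end{remark}

\section{The higher order inequalities}\label{sec:higher}

The next statement was conjectured in~\cite[Sec.~4]{GKS} and first proved
in~\cite{SW1}. To obtain it, we telescope $k$ times instead of twice.

\begin{theorem}
Let $k\in\N$ and $g^{(k)}_n:=n^{k-1/2}$. Every $u\in H_0^k(\N_0)$ satisfies
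\begin{equation}\label{eq:higher}
 \sum_{n=k}^\infty((-\Delta)^ku)_n\overline{u}_n
 \geq\sum_{n=k}^\infty\frac{((-\Delta)^kg^{(k)})_n}{g^{(k)}_n}\,|u_n|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Extend $u$ by zero to $\Z$. Since $-\Delta=D^*D=DD^*$ on $\ell^2(\Z)$, the
left-hand side of~\eqref{eq:higher} equals $\sum_{j\geq0}|(D^ku)_j|^2$.

Write $g:=g^{(k)}$. By~\eqref{eq:mvt}, each of the sequences $(-D)^iD^kg$,
$0\leq i\leq k$, is positive on $\N_0$ and tends to zero. In particular,
\[
 w_n:=((-\Delta)^kg)_n=((-D)^kD^kg)_{n-k}>0,\quad n\geq k.
\]
Summing $k$ times from the origin and $k$ times from infinity, we get in place
of~\eqref{eq:origin} and~\eqref{eq:infinity} the identities
\begin{align*}
 v_n-\sum_{i=0}^{k-1}\binom ni(D^iv)_0
 &=\sum_{j=0}^{n-k}\binom{n-j-1}{k-1}(D^kv)_j, && n\geq k,\\
 (D^kg)_j&=\sum_{n=j+k}^{\infty}\binom{n-j-1}{k-1}w_n, && j\geq0.
\end{align*}
The first one is Newton's formula with remainder and holds for any sequence $v$.
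The sum over $i$ vanishes for $v=u$, and it is non-negative for $v=g$
by~\eqref{eq:mvt}. Thus, by the Cauchy--Schwarz inequality,
\[
 |u_n|^2\leq g_n\sum_{j=0}^{n-k}\binom{n-j-1}{k-1}\frac{|(D^ku)_j|^2}{(D^kg)_j},
 \quad n\geq k.
\]
Multiplying by $w_n/g_n$, summing over $n\geq k$, and applying the second
identity, we arrive at~\eqref{eq:higher}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{DM}
\textsc{Das, B., and Manna, A.}
On improvements of the Hardy, Copson and Rellich inequalities.
arXiv:2309.04923 (2023).

\bibitem{Gadjev}
\textsc{Gadjev, I.}
A new proof of the discrete Hardy inequality.
arXiv:2611.38534 (2026).

\bibitem{GKS}
\textsc{Gerhat, B., Krej\v ci\v r\'ik, D., and \v Stampach, F.}
An improved discrete Rellich inequality on the half-line.
arXiv:2206.11007v1 (2022).

\bibitem{Hardy}
\textsc{Hardy, G.~H.}
Note on a theorem of Hilbert.
\emph{Math. Z. 6} (1920), 314--317.

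\bibitem{HY}
\textsc{Huang, X., and Ye, D.}
One dimensional sharp discrete Hardy--Rellich inequalities.
arXiv:2212.12680 (2022).

\bibitem{KPP1}
\textsc{Keller, M., Pinchover, Y., and Pogorzelski, F.}
An improved discrete Hardy inequality.
\emph{Amer. Math. Monthly 125} (2018), 347--350.

\bibitem{KPP2}
\textsc{Keller, M., Pinchover, Y., and Pogorzelski, F.}
Optimal Hardy inequalities for Schr\"odinger operators on graphs.
\emph{Comm. Math. Phys. 358} (2018), 767--790.

\bibitem{Knopp}
\textsc{Knopp, K.}
\"Uber Reihen mit positiven Gliedern.
\emph{J. London Math. Soc. 3} (1928), 205--211, and \emph{5} (1930), 13--21.

\bibitem{Rellich}
\textsc{Rellich, F.}
Halbbeschr\"ankte Differentialoperatoren h\"oherer Ordnung.
In \emph{Proceedings of the International Congress of Mathematicians, 1954,
Amsterdam, vol.~III} (1956), pp.~243--250.

\bibitem{Schur}
\textsc{Schur, I.}
Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen
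Ver\"anderlichen.
\emph{J. Reine Angew. Math. 140} (1911), 1--28.

\bibitem{SW1}
\textsc{\v Stampach, F., and Waclawek, J.}
Optimal discrete Hardy--Rellich--Birman inequalities.
arXiv:2405.07742 (2024).

\bibitem{SW2}
\textsc{\v Stampach, F., and Waclawek, J.}
Optimal discrete $p$-Hardy--Rellich--Birman inequalities.
arXiv:2605.25238 (2026).

\bibitem{SW3}
\textsc{\v Stampach, F., and Waclawek, J.}
Optimal fractional discrete Hardy inequalities on the half-line.
arXiv:2608.26936 (2026).

\end{thebibliography}
}

\end{document}
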